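\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\minm}{\partial_{-}X}
\newcommand{\plusm}{\partial_{+}X}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Bands over four manifolds and collapsing]{Positive scalar curvature on bands over four manifolds: a proof by collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

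\begin{abstract}
Kumar and Sen proved Gromov's band width inequality for every closed four manifold that does not acquire positive scalar curvature after connected sums with $S^2\times S^2$. They deduced the width inequality and $S^1$-stability, up to homeomorphism, for simply connected four manifolds. We give a short proof of these results. Surgery on normal maps and handle trading are replaced by the fact that a suitably triangulated cylinder collapses to its base. The same fact replaces the $s$-cobordism theorem in the proof of $S^1$-stability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about passing positive scalar curvature (PSC) from a cylinder to its cross section. Throughout, $M$ is a closed connected smooth manifold, possibly non-orientable, and $\kappa>0$. The \emph{width} of a metric on $M\times[-1,1]$ is the distance between the two boundary components. The subject is organized around conjectures of Rosenberg \cite[Conjecture 1.24]{Ros} and Gromov \cite[11.12, Conjecture C]{Gro18}.

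\begin{conjecture}[$S^1$-stability]
$M\times S^1$ carries a PSC metric exactly when $M$ does.
\end{conjecture}

\begin{conjecture}[Width inequality]
If $M^n$ carries no PSC metric, then every metric on $M\times[-1,1]$ with scalar curvature at least $n(n+1)\kappa^2$ has width at most $\frac{2\pi}{(n+1)\kappa}$.
\end{conjecture}

R\"ade \cite{Rad}, following Gromov \cite{Gro19}, proved both for orientable $M$ of dimension $5$ or $6$. For spin manifolds with a non-zero index obstruction, the width inequality is due to Zeidler \cite{Zei} and Cecchini \cite{Cec}.

\subsection{Counterexamples in dimension $4$}
Both conjectures fail for the quintic surface in $\mathbf{CP}^3$. Seiberg--Witten theory forbids a PSC metric on it, while its product with a circle has one \cite[Remark 1.25]{Ros}. LeBrun \cite{LeB} gives further examples. Kumar and Sen \cite{KS} showed that, for simply connected manifolds, the choice of smooth structure is the only cause of this failure.

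\subsection{Statements of main results}

\begin{definition}
A manifold is \emph{PSC} if it carries a PSC metric. A $4$-manifold $M$ is \emph{PSC up to homeomorphism} if it is homeomorphic to a smooth PSC manifold. It is \emph{stably PSC} if $M\#^k(S^2\times S^2)$ is PSC for some $k\ge0$.
\end{definition}

We prove all three theorems of \cite{KS}.

\begin{theorema}[Width inequality]\label{thmA}
Suppose $M^4$ is simply connected and not PSC up to homeomorphism. Then every metric $g$ on $M\times[-1,1]$ with $R_g\ge20\kappa^2$ has width at most $\frac{2\pi}{5\kappa}$.
\end{theorema}

\begin{theorema}[$S^1$-stability]\label{thmB}
For simply connected $M^4$, the product $M\times S^1$ is PSC if and only if $M$ is PSC up to homeomorphism.
\end{theorema}

The general result behind these allows any fundamental group.

\begin{theorema}\label{thmC}
Suppose $M^4$ is not stably PSC. Then every metric $g$ on $M\times[-1,1]$ with $R_g\ge20\kappa^2$ has width at most $\frac{2\pi}{5\kappa}$.
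\end{theorema}

\subsection{Idea of proof}
If $X=M\times[-1,1]$ is too wide, Gromov's $\mu$-bubble argument gives a region $W\subset X$ bounded by $M\times\{-1\}$ and a PSC hypersurface $\Sigma$. This step is standard. The problem is to get from $\Sigma$ back to $M$.

Kumar and Sen adapt R\"ade's method \cite[Proposition 6.4]{Rad}. They perform surgery on the normal map $W\to M$, trade $1$-handles for $3$-handles, and study $\pi_2$ as a module over the group ring to control the framings of the $2$-handles. One can instead quote the stable bordism theorem recorded by Ebert \cite[Section 2]{Ebe}, whose proof combines surgery below the middle dimension with Kreck's stable diffeomorphism theorem \cite{Kre}. Both routes treat $W$ as an abstract bordism with bundle data.

We keep $W$ inside $X$. Triangulate $X$, and let $K$ be the union of the bottom face and the $2$-skeleton. We describe the upper boundary of a regular neighbourhood of $K$ in two ways.
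\begin{enumerate}
\item One reaches $K$ from $W$ by deleting simplices of dimension at least $3$ and adding simplices of dimension at most $2$. Each move is a surgery of codimension at least $3$, so the boundary is PSC.
\item One reaches $K$ from the bottom face by erecting walls over the $1$-skeleton of $M$ and then inserting triangular floors between them. The walls change nothing and each floor adds one $S^2\times S^2$, so the boundary is $M\#^k(S^2\times S^2)$.
\end{enumerate}
This proves Theorem \ref{thmC}, with no reference to the homotopy groups or the tangent bundle of $M$ or $W$. The same argument one dimension higher shows that $M\times S^1$ is PSC whenever $M$ is stably PSC. That implication is also contained in \cite{Ebe}, and it takes the place of the $s$-cobordism argument in \cite{KS}.

The contribution of this note is the double description above. Its ingredients are classical. Collapsing is due to Whitehead \cite{Whi39}, and Carr \cite{Car} put PSC metrics on boundaries of regular neighbourhoods of subcomplexes of codimension at least $3$. The copies of $S^2\times S^2$ arise like the stabilizations in the Reidemeister--Singer theorem and in Wall's work \cite{Wal}.

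Theorem \ref{thmA} on its own does not need this step. The theorems of Donaldson and Freedman reduce it to spin manifolds of non-zero signature, a case covered by \cite{Zei,Cec,Rad}. We include the short deduction and claim no novelty for it.

\subsection{Outline of paper}
Section \ref{sec:bubble} constructs $\Sigma$, Section \ref{sec:surgery} contains the collapsing argument, and Section \ref{sec:proofs} proves the three theorems. No result of \cite{KS} is used.

\section{Separating $\mu$-bubbles}\label{sec:bubble}

The material here is due to Gromov \cite[Section 5]{Gro19}, building on Schoen and Yau \cite{SY}; see also \cite{Zhu,Rad}. We give the proofs to keep the note self-contained.

\subsection{Preliminary definitions and properties}
Write $X=M\times[-1,1]$ and $\partial_\pm X=M\times\{\pm1\}$.

\begin{definition}
A \emph{lower region} is a compact smooth codimension zero submanifold $W\subset X$ that contains a neighbourhood of $\minm$ and misses $\plusm$. Its \emph{upper boundary} is $\Sigma=\partial W\setminus\minm$. Neither $W$ nor $\Sigma$ need be connected.
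\end{definition}

Given a metric on $X$ and $h\in C^\infty(X)$, put
\[
\mathcal A_h(U)=P(U)-\int_U h,
\]
where $P$ denotes perimeter in the interior of $X$. We use the classical regularity theorem: in ambient dimension at most $7$, a local minimizer of $\mathcal A_h$ has smooth boundary in the interior, after modification on a null set \cite{Mor}, \cite[Theorem 2.2]{ZZ}.

Let $C_\pm$ be the closed $2\varepsilon$-neighbourhood of $\partial_\pm X$. We take $\varepsilon$ so small that these are disjoint collars on which the unit fields $Z_\pm=\nabla\dist(\cdot,\partial_\pm X)$ are smooth.

\begin{lemma}[Existence of $\mu$-bubbles]\label{lem:exist}
Suppose $\dim X\le7$, $h>\dv Z_-$ on $C_-$, and $-h>\dv Z_+$ on $C_+$. Then some lower region minimizes $\mathcal A_h$ among all nearby lower regions.
\end{lemma}

\begin{proof}
Consider the sets of finite perimeter that contain the $\varepsilon$-neighbourhood of $\minm$ and miss that of $\plusm$. By compactness in $BV$ and lower semicontinuity of $P$, one of them, $U$, minimizes $\mathcal A_h$. Submodularity of perimeter, followed by the divergence theorem on $C_-$ and on $U\cap C_-$, gives
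\[
P(U\cup C_-)-P(U)\le P(C_-)-P(U\cap C_-)\le\int_{C_-\setminus U}\dv Z_-.
\]
So $\mathcal A_h(U\cup C_-)<\mathcal A_h(U)$ unless $C_-\setminus U$ is null. The same argument for $X\setminus U$ and $-h$ shows that $U\cap C_+$ is null. The boundary of $U$ therefore stays away from the constraints, and the regularity theorem applies.
\end{proof}

\subsection{Descent argument}

\begin{proposition}\label{prop:bubble}
Let $\dim M=4$. If $R_g\ge20\kappa^2$ and $\wid(X,g)>\frac{2\pi}{5\kappa}$, then $X$ has a lower region whose upper boundary is PSC.
\end{proposition}

\begin{proof}
Rescale so that $\kappa=1$. Let $\ell$ be the width, and choose $a<1$ with $a\ell>2\pi/5$. Truncate the function $a(\dist(\cdot,\minm)-\ell/2)$ at $\pm\pi/5$ and mollify it. This gives a smooth $\rho:X\to[-\pi/5,\pi/5]$ with $|\nabla\rho|\le1$ and, for small $\varepsilon$, with $\rho=\pm\pi/5$ on $C_\pm$. For $0<\lambda<1$, the function $h=-4\tan(5\lambda\rho/2)$ satisfies
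\begin{equation}\label{eq:h}
2|\nabla h|\le20\lambda\Big(1+\frac{h^2}{16}\Big)<R_g+\frac54h^2.
\end{equation}
Since $h=\mp4\tan(\lambda\pi/2)$ on $C_\pm$, Lemma \ref{lem:exist} applies once $\lambda$ is close to $1$. Let $\Sigma$ be the resulting upper boundary, with outward normal $\nu$, second fundamental form $A$ and mean curvature $H$.

The first and second variation formulas give $H=h$ and
\[
\int_\Sigma|\nabla f|^2\ge\int_\Sigma\big(|A|^2+\Ric(\nu,\nu)+\partial_\nu h\big)f^2
\qquad\text{for all } f\in C^\infty(\Sigma).
\]
The Gauss equation reads $2|A|^2+2\Ric(\nu,\nu)=R_g-R_\Sigma+|A|^2+H^2$, and $|A|^2\ge H^2/4$. So by \eqref{eq:h}, every $f\not\equiv0$ satisfies
\[
\int_\Sigma\big(2|\nabla f|^2+R_\Sigma f^2\big)\ge\int_\Sigma\Big(R_g+\frac54h^2-2|\nabla h|\Big)f^2>0.
\]
Hence, on each component of $\Sigma$, the conformal Laplacian $-6\Delta+R_\Sigma$ has first eigenvalue $\mu>0$. If $u>0$ is a first eigenfunction, the metric $u^2g|_\Sigma$ has scalar curvature $\mu u^{-2}>0$.
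\end{proof}

\section{Surgery arguments by collapsing}\label{sec:surgery}

In this section $n=\dim M\ge4$, and $W\subset X$ is a lower region with upper boundary $\Sigma$. The only geometric input is the surgery theorem \cite{GL,SY}: surgery on a sphere of codimension at least $3$ in a closed PSC manifold yields a PSC manifold.

\subsection{Preliminaries on triangulations and handles}
Fix a smooth triangulation of $X$ that restricts to one of $W$. From now on, a \emph{subcomplex} is required to contain $\minm$. We recall the usual handle decomposition given by a triangulation; see \cite[Chapter 6]{RS}, and \cite{Hir} for smooth regular neighbourhoods.

Work in $M\times\RR$, with an auxiliary metric that is a product near $\Sigma$ and near $\minm$. Put a small ball around each vertex, a much thinner tube around the uncovered part of each edge, and so on. The uncovered part of an $i$-simplex $\sigma$ is an $i$-disc. Its tube $H_\sigma\cong D^i\times D^{n+1-i}$ is an $i$-handle with that disc as core, attached to the handles of the proper faces of $\sigma$. We take the tubes so thin that $H_\sigma$ meets only simplices containing $\sigma$, and two handles meet only when one simplex is a face of the other. For a subcomplex $K$, define the closed smooth $n$-manifold
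\[
S(K)=\partial\Big(M\times(-\infty,-1]\ \cup\ \bigcup_{\sigma\subset K}H_\sigma\Big),
\]
with corners rounded.

\begin{lemma}[Simplices as surgeries]\label{lem:handles}
Let $K\subset K\cup\sigma$ be subcomplexes that differ by a single $i$-simplex $\sigma$.
\begin{enumerate}
\item $S(\minm)\cong M$ and $S(W)\cong\Sigma$.
\item $S(K\cup\sigma)$ is obtained from $S(K)$ by surgery on the attaching sphere of $H_\sigma$, of codimension $n+1-i$. Conversely, $S(K)$ is obtained from $S(K\cup\sigma)$ by surgery on the belt sphere of $H_\sigma$, of codimension $i$.
\item Suppose $\sigma$ is a face of an $(i+1)$-simplex $\tau$ with $\partial\tau\subset K\cup\sigma$. Then the attaching sphere of $H_\tau$ and the belt sphere of $H_\sigma$ meet transversely in one point of $S(K\cup\sigma)$. In particular, $S(K\cup\sigma\cup\tau)\cong S(K)$.
\end{enumerate}
\end{lemma}

Surgery on the empty sphere means adding a component $S^n$, which also preserves PSC.

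\begin{proof}
(1) The handles of the simplices of $W$ not contained in $\Sigma$ miss $\Sigma$. The handles of the simplices of $\Sigma$ add to $W$ the region under the graph of a positive function on $\Sigma$, that is, a collar. The same applies to $\minm$.

(2) This is the effect on the boundary of attaching or removing $H_\sigma$.

(3) The attaching sphere of $H_\tau$ is $\tau\cap S(K\cup\sigma)$. The belt sphere of $H_\sigma$ is a small normal sphere to $\sigma$ at an interior point. Near that point $\tau$ is a half-space bounded by $\sigma$, so it crosses the normal sphere once, transversely. Two such handles cancel \cite[Theorem 5.4]{Mil}.
\end{proof}

\subsection{Collapsing the band}
We use three textbook facts. A compact smooth manifold has a smooth triangulation extending any given one of its boundary. Any two smooth triangulations have isomorphic subdivisions. (These are due to Whitehead \cite{Whi40}; see \cite[Theorems 10.5 and 10.6]{Mun}.) Finally, a piecewise linear map of compact polyhedra becomes simplicial after subdividing source and target \cite[Theorem 2.14]{RS}.

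\begin{lemma}[Pairing the simplices]\label{lem:pair}
The triangulation can be chosen so that the simplices not contained in $\minm$ form a list
\[
\sigma_1,\tau_1,\ \sigma_2,\tau_2,\ \dots,\ \sigma_r,\tau_r
\]
in which $\sigma_j$ is a codimension one face of $\tau_j$, the dimension of $\sigma_j$ is nondecreasing in $j$, and every proper face of a listed simplex lies in $\minm$ or occurs earlier.
\end{lemma}

\begin{proof}
Triangulate $\Sigma\sqcup\partial X$ and extend over $W$ and $\overline{X\setminus W}$. Compare the result with a product triangulation of $X$. After subdivision, it is identified with a linear triangulation of $Q\times[-1,1]$, where $Q$ triangulates $M$ and $Q\times\{-1\}$ corresponds to $\minm$. Subdivide both complexes again so that the projection to $Q$ is simplicial. Subdividing keeps the triangulation of $X$ smooth and keeps $W$ a subcomplex.

Let $b$ be a $d$-simplex of $Q$. The simplices that project onto $b$ cut the vertical segment over its barycentre into points and intervals. From bottom to top they therefore form a stack
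\[
s_0,\ t_1,s_1,\ \dots,\ t_m,s_m,\qquad s_0=b\times\{-1\},
\]
with $\dim s_j=d$ and $\dim t_j=d+1$. The simplices $s_{j-1}$ and $s_j$ are faces of $t_j$. All other proper faces of members of the stack lie over $\partial b$. Go through the simplices $b$ in order of increasing dimension, and for each one list $s_1,t_1,\dots,s_m,t_m$.
\end{proof}

\subsection{Obtaining a PSC metric on a stabilization}

\begin{proposition}\label{prop:surgery}
Suppose $\Sigma$ is PSC. If $n=4$, then $M$ is stably PSC. If $n\ge5$, then $M$ is PSC.
\end{proposition}

For oriented manifolds, the case $n\ge5$ is due to R\"ade \cite[Proposition 6.4]{Rad}.

\begin{proof}
Triangulate $X$ as in Lemma \ref{lem:pair}, and let $K$ be the union of $\minm$ and the $2$-skeleton of $X$.

\emph{From $W$ to $K$.} Delete from $W$, in order of decreasing dimension, the simplices of dimension at least $3$ that are not in $\minm$. Then add the missing simplices of dimension at most $2$, in order of increasing dimension. By Lemma \ref{lem:handles}(2), every step is a surgery of codimension at least $3$. Since $S(W)\cong\Sigma$ is PSC, so is $S(K)$.

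\emph{From $\minm$ to $K$.} Let $K_0$ be the union of $\minm$ and all listed pairs with $\dim\sigma_j\le1$. By Lemma \ref{lem:handles}(1) and (3), $S(K_0)\cong M$. Renumber the pairs with $\dim\sigma_j=2$, keeping their order, as $(\sigma_1,\tau_1),\dots,(\sigma_k,\tau_k)$, and put
\[
K_j=K_0\cup\sigma_1\cup\dots\cup\sigma_j .
\]
Then $K_k=K$. Moreover $\partial\tau_j\subset K_j$, because each proper face of $\tau_j$ has dimension at most $2$ and either lies in $\minm$ or precedes $\tau_j$.

Let $n=4$. In $S(K_j)$, consider the belt sphere of $H_{\sigma_j}$ and the attaching sphere of $H_{\tau_j}$. Both are $2$-spheres, and their normal bundles are trivialized by the handles. By Lemma \ref{lem:handles}(3) they meet transversely in one point. A neighbourhood of their union is thus $S^2\times S^2$ minus a ball, with the belt sphere as a factor. Surgery on the belt sphere turns this neighbourhood into a ball, and it turns $S(K_j)$ into $S(K_{j-1})$. Hence
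\[
S(K_j)\cong S(K_{j-1})\#(S^2\times S^2).
\]
So the PSC manifold $S(K)$ is diffeomorphic to $M\#^k(S^2\times S^2)$.

Let $n\ge5$. Adding $\tau_1,\dots,\tau_k$ to $K$ performs surgeries of codimension $n-2\ge3$, so the resulting subcomplex $K'$ has $S(K')$ PSC. But $K'$ is the union of $\minm$ and an initial sequence of pairs from the list. By Lemma \ref{lem:handles}(1) and (3), $S(K')\cong M$.
\end{proof}

\section{Width inequality and $S^1$-stability in dimension $4$}\label{sec:proofs}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thmC}]
If the width exceeded $\frac{2\pi}{5\kappa}$, Proposition \ref{prop:bubble} would give a lower region with PSC upper boundary. Then $M$ would be stably PSC by Proposition \ref{prop:surgery}.
\end{proof}

\begin{corollary}\label{cor:circle}
For any $M^4$, the product $M\times S^1$ is PSC if and only if $M$ is stably PSC.
\end{corollary}

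\begin{proof}
A PSC metric on $M\times S^1$ lifts to a periodic metric on $M\times\RR$ with $R\ge20\kappa^2$ for some $\kappa>0$. The width of $M\times[-t,t]$ tends to infinity with $t$, so $M$ is stably PSC by Theorem \ref{thmC}.

Conversely, suppose $\Sigma=M\#^k(S^2\times S^2)$ is PSC. Place $k$ copies of $S^2\times D^3$ in disjoint balls in $M\times(0,1)$, and join each to $M\times[-1,0]$ by a thin tube. This gives a lower region $W$ with upper boundary $\Sigma$. Then $W\times S^1$ is a lower region in the band over $M\times S^1$, and its upper boundary $\Sigma\times S^1$ is PSC. Apply Proposition \ref{prop:surgery} with $n=5$.
\end{proof}

\subsection{Simply connected case}
It remains to translate the hypotheses using the classical theorems on simply connected $4$-manifolds. The equivalence of (1) and (3) below was observed in \cite{KS}.

\begin{lemma}\label{lem:sc}
For simply connected $M^4$, the following are equivalent:
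\begin{enumerate}
\item $M$ is PSC up to homeomorphism;
\item $M$ is stably PSC;
\item $M$ is not spin, or $\sign(M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. By Wall \cite[Theorems 2 and 3]{Wal}, closed simply connected smooth $4$-manifolds with isomorphic intersection forms become diffeomorphic after connected sum with enough copies of $S^2\times S^2$. Connected sums of PSC $4$-manifolds are PSC.

$(2)\Rightarrow(3)$. By Lichnerowicz \cite{Lic}, a closed spin PSC $4$-manifold has $\sign=-8\hat A=0$. Connected sum with $S^2\times S^2$ preserves both the spin condition and the signature.

$(3)\Rightarrow(1)$. If $M$ is not spin, its intersection form is odd, and hence diagonalizable over the integers. This follows from the classification of indefinite unimodular forms \cite[Theorem 1.2.21]{GS} or, for a definite form, from Donaldson's theorem \cite{Don}. If $M$ is spin with zero signature, the same classification shows that the form is a sum of hyperbolic planes. In either case it is the form of a connected sum of copies of $S^4$, $\mathbf{CP}^2$, $\overline{\mathbf{CP}}{}^2$ and $S^2\times S^2$, which is PSC. By Freedman \cite{Fre}, closed simply connected smooth $4$-manifolds with isomorphic forms are homeomorphic.
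\end{proof}

Theorem \ref{thmA} is now a special case of Theorem \ref{thmC}. The following direct proof, which uses bordism invariance as in \cite{Zei,Rad}, does not need Proposition \ref{prop:surgery}.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:sc}, $M$ is spin and $\sign(M)\ne0$. Every lower region inherits a spin structure from $X$, so it is a spin bordism from $M$ to its upper boundary $\Sigma$. Thus $\Sigma$ is spin with non-zero signature, and by Lichnerowicz it is not PSC. Proposition \ref{prop:bubble} gives the width bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Combine Corollary \ref{cor:circle} with the equivalence of (1) and (2) in Lemma \ref{lem:sc}.
\end{proof}

\end{document}
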